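\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ctg}{T^{\ast}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\title{Sharp obstructions to monotone Lagrangian embeddings\\
of large Maslov number into cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
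\maketitle

\begin{abstract}
Gadbled proved that if a closed $n$-manifold $M$ fibers over the circle, then the fundamental group of a monotone Lagrangian submanifold of $\ctg M$ with large Maslov number has deficiency at most one and is not a free product. For $n\geq3$, we prove a stronger conclusion whenever the Maslov number is at least $n$ and $M$ fibers over an arbitrary closed aspherical manifold of positive dimension. We then construct examples showing that the bound $n$ cannot be lowered for any $M$, and that the assumption on $M$ can neither be removed nor replaced by an assumption on $\pi_1(M)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $M$ is a closed connected manifold of dimension $n$, $\pr:\ctg M\to M$ is the projection, $\lambda=p\,dq$ and $\omega=d\lambda$. For a closed connected Lagrangian submanifold $L\subset\ctg M$, we write $f=\pr|_L$, we denote the Maslov class by $\mu_L\in H^1(L;\zz)$, and we put
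$$K=\ker\big(f_\star:\pi_1(L)\to\pi_1(M)\big).$$
The elements of $K$ are the boundaries of disks in $\ctg M$.

\begin{defn}
The submanifold $L$ is monotone if $[\lambda|_L]=\kappa\,\mu_L$ on $K$ for some $\kappa>0$, and monotone on the loops if this holds on all of $\pi_1(L)$. Its Maslov number $N_L\geq0$ is defined by $\mu_L(K)=N_L\zz$.
\end{defn}

Two families of examples should be kept in mind.
\begin{enumerate}
\item Monotone Lagrangian submanifolds of $\cc^n$ can be placed in a Darboux chart. They satisfy $N_L\leq n$ (Oh \cite{Oh96}), and equality occurs (Polterovich \cite{PolMon}).
\item For $d\geq3$, the unit covectors tangent to the great circles through a point form a monotone $S^1\times S^{d-1}\subset\ctg S^d$ with Maslov number $2d-2$. Its product with the zero section of $\ctg B$ has $N_L\geq n$ as soon as $d\geq\dim B+2$.
\end{enumerate}

We study the following two properties of the fundamental group:
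\begin{description}
\item[(D)] every presentation of $\pi_1(L)$ with $p$ generators and $q$ relations has $p-q\leq1$;
\item[(F)] $\pi_1(L)$ is not a free product of two non-trivial groups.
\end{description}
The earlier results closest to ours are these.
\begin{enumerate}
\item (Damian \cite{Dam09}) If $n\geq3$, $M$ fibers over the circle and $L$ is exact, then (D) and (F) hold.
\item (Gadbled \cite[Theorem 1.5]{Gad}) If $M$ fibers over the circle and $L$ is monotone on the loops, then (D) and (F) hold when $N_L\geq n+1$. They also hold when $N_L=n$ and $f_\star\pi_1(L)$ has finite index in $\pi_1(M)$.
\item (Abouzaid \cite{Abo}, Kragh \cite{Kra}) If $L$ is exact, then $\mu_L=0$ and $f$ is a homotopy equivalence. In particular, nothing is lost here by excluding $\kappa=0$.
\item (Damian \cite[Theorem 1.7]{Dam12}) A displaceable monotone $L$ with $N_L=n\geq3$ has virtually cyclic fundamental group. Further restrictions in the displaceable case, involving the homology of the universal cover, can be found in \cite{Dam15,Li}.
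\end{enumerate}

The proofs of the first two results translate $L$ off itself by a nowhere vanishing closed one-form on $M$, and deduce that a Novikov homology of $L$ is zero. This requires a fibration over the circle. Our main theorem applies to many manifolds without such a fibration, including some with $H^1(M;\rr)=0$ or $\chi(M)\neq0$.

\begin{thm}
\label{thm:main}
Suppose that $M$ has a connected regular covering $\hM$, with infinite deck group $\Gamma$, which is homotopy equivalent to a finite complex. Let $L\subset\ctg M$ be monotone with $N_L\geq\max(n,3)$. Then one of the following holds:
\begin{description}
\item[(a)] $f_\star\pi_1(L)$ has infinite index in $\pi_1(M)$, $N_L=n$, and $\pi_1(L)$ is virtually $\zz$;
\item[(b)] $f_\star\pi_1(L)$ has finite index in $\pi_1(M)$, and $H=\ker(\pi_1(L)\to\Gamma)$ is an infinite, finitely generated subgroup of infinite index. The covering $\hL$ of $L$ with fundamental group $H$ has finite-dimensional cohomology with coefficients in $\zz/2$.
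\end{description}
In both cases the first $\ell^2$-Betti number of $\pi_1(L)$ vanishes, and {\rm(D)} and {\rm(F)} hold.
\end{thm}

\begin{rems}
\begin{description}
\item[(i)] The assumption on $M$ holds if $M$ fibers over a closed aspherical manifold $B$ of positive dimension: take a component of the pull-back of the universal cover of $B$. It also holds if $\pi_1(M)$ is infinite and the universal cover of $M$ is homotopy equivalent to a finite complex.
\item[(ii)] For $B=S^1$, the theorem removes from Gadbled's statement both the monotonicity on the loops and the finite index assumption.
\item[(iii)] Her statement also covers $n=1$, which is trivial, and $n=N_L=2$, which is elementary. In the latter case $w_1(L)$ vanishes on $K$, so the orientation cover of $L$ embeds in the cotangent bundle of a covering of $M$. It can be translated off itself there, so $L$ is a torus or a Klein bottle.
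\end{description}
\end{rems}

The case $B=M$ extends Oh's inequality.

\begin{cor}
\label{cor:asph}
If $M$ is aspherical and $n\geq3$, every monotone $L\subset\ctg M$ satisfies $N_L\leq n$. If $N_L=n$, then $\pi_1(L)$ is virtually $\zz$.
\end{cor}

One would like to lower the bound on $N_L$ in Theorem~\ref{thm:main}, or to allow every closed manifold $M$. The next two theorems show that neither is possible. We write $F_r$ for the free group of rank $r$.

\begin{thm}
\label{thm:low}
Let $M$ be any closed connected manifold of dimension $n\geq3$, and let $1\leq N\leq n-1$. For arbitrarily large $r$, there is a Lagrangian submanifold $L\subset\ctg M$, monotone on the loops, with $N_L=N$, with $f_\star$ surjective, and with $\pi_1(L)\cong\pi_1(M)\ast F_r$.
\end{thm}

\begin{thm}
\label{thm:high}
Let $a\geq2$.
\begin{description}
\item[(i)] There are a closed simply connected manifold $M$ of dimension $2a$ and a Lagrangian submanifold $L\subset\ctg M$, monotone on the loops, with $N_L=3a-2$ and $\pi_1(L)\cong F_6$.
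\item[(ii)] For every finitely presented group $G$ and every $k\geq1$, there are a closed manifold $M$ of dimension $2a+4$ with $\pi_1(M)\cong G$ and a Lagrangian submanifold $L\subset\ctg M$, monotone on the loops, with
$$N_L=3a-2,\qquad \pi_1(L)\cong(G\times F_6)\ast F_{4k}.$$
\end{description}
\end{thm}

Thus, for each $M$ as in Theorem~\ref{thm:main} with $n\geq3$, a Maslov number $N\geq1$ forces (D), or (F), exactly when $N\geq n$. For general $M$, both properties can fail with $N_L-n$ arbitrarily large and with any prescribed $\pi_1(M)$. We do not know whether they can fail with $N_L>3n/2-2$, or whether the group $H$ in Theorem~\ref{thm:main} is always finitely presented.

The idea of the proof of Theorem~\ref{thm:main} is to work in $\ctg\hM$ and to translate $\hL$ by the differential of a steep step function. The intersection points at the foot of the step span a finitely generated subcomplex of the Floer complex. Its homotopy type does not change when the step slides to infinity, and in the limit it is the whole complex. Large translations by functions on the base were used for exact Lagrangians by Fukaya, Seidel and Smith \cite{FSS}, whose spectral sequence suggests such a finiteness property. The invariance of a subcomplex below a gap in the action is also a familiar principle, see \cite{Vit}. Two further points arise here:
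\begin{description}
\item[(i)] the action is multivalued, and the Maslov correction has to be bounded independently of the step function;
\item[(ii)] finite generation of $H$ is not detected by homology with constant coefficients, so we need a homotopy equivalence over the group ring of $H$.
\end{description}

The examples of Theorem~\ref{thm:low} come from the local model for ambient surgery and antisurgery of Dimitroglou Rizell \cite{DR} and Haug \cite{Haug}. Those of Theorem~\ref{thm:high} are obtained by smoothing three exact graphs which meet only in triple points.

Theorem~\ref{thm:main} and Corollary~\ref{cor:asph} are proved in Section~\ref{sec:complex}. Theorems~\ref{thm:low} and~\ref{thm:high} are proved in Section~\ref{sec:examples}, which does not use Floer theory.

\section{Gradings and lifted Floer homology}
\label{sec:recall}

We fix conventions and collect the known results that we need. We write $\ff=\zz/2$. A complex is a module with an endomorphism of square zero; it need not be graded.

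\subsection{Gradings}
\label{sec:gradings}

We follow Seidel \cite{Sei}, up to normalization. A metric on $M$ identifies $T(\ctg M)$ with the complexification of $\pr^\ast TM$. In flat coordinates we use $z=q-ip$. A Lagrangian plane spanned by the columns of a matrix $Z$ has the phase
$$\theta=\tfrac1\pi\arg\det Z\in\rr/\zz.$$
On a Lagrangian submanifold, $d\theta$ represents the Maslov class. A \emph{grading} is a continuous real lift of $\theta$. The planes transverse to the fiber form a contractible set, so they have a \emph{standard} grading, equal to $0$ on the horizontal plane.

Two transverse Lagrangian planes can be written in a unitary basis as $\ell=\rr^n$ and $\ell'=\prod e^{i\pi\alpha_k}\rr$ with $0<\alpha_k<1$. If they have gradings $\theta$ and $\theta'$, put
\begin{equation}
\label{eq:I}
I(\ell,\ell')=\theta-\theta'+\sum\alpha_k\in\zz.
\end{equation}
This integer is constant in continuous families of transverse graded pairs. For the graphs of $dQ$ and $dQ'$, where $Q$ and $Q'$ are quadratic forms, with their standard gradings, it is the Morse index $\ind(Q-Q')$. The index of a Floer strip is the value of $I$ at $+\infty$ minus its value at $-\infty$, when gradings are continued along the two boundary lines.

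\subsection{The lifted Floer complex}

Let $L$ be monotone with $N=N_L\geq3$, and let $\tL$ be its universal cover. Let $L'$ be a Hamiltonian image of $L$ which is transverse to $L$. Let $C$ be the $\ff$-vector space spanned by the points of $\tL$ above $L\cap L'$. It is a free $\ff[\pi_1(L)]$-module. For a generic family $(J_t)$ of almost complex structures, define $\partial$ by counting the holomorphic strips of index one, after lifting to $\tL$ their boundary line on $L$.

\begin{thm}[Damian {\cite[Section 2]{Dam12}}, after Oh \cite{Oh93,Oh96}]
\label{thm:lifted}
We have $\partial^2=0$, and the continuation maps between different choices of $(L',J_t)$ are homotopy equivalences over $\ff[\pi_1(L)]$. For a suitable choice, $C$ is the lifted Morse complex $C_\ast$ of a function on $L$ as a module, and $\partial=\partial_0+\partial_1+\cdots$, where $\partial_0$ is the Morse differential and $\partial_r(C_i)\subset C_{i-1+rN}$.
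\end{thm}

Let $H\subset\pi_1(L)$ be a subgroup and $\hL=\tL/H$. For a left $\ff[H]$-module $E$, let $HF(\hL;E)$ be the homology of $\Hom_{\ff[H]}(C,E)$. The last choice in Theorem~\ref{thm:lifted} splits it into summands $HF^i$, $i\in\zz/N$. It also gives Oh's spectral sequence, which is natural in $E$:
\begin{equation}
\label{eq:ss}
\mathsf E_1^j=H^j(\hL;E),\qquad d_r:\mathsf E_r^j\longrightarrow\mathsf E_r^{\,j+1-rN}.
\end{equation}
The group $HF^i(\hL;E)$ has a finite filtration with quotients $\mathsf E_\infty^j$, $j\equiv i \bmod N$.

We draw two consequences. The first is essentially \cite[Theorem 1.7]{Dam12}.

\begin{lem}
\label{lem:disp}
If $L$ is Hamiltonian displaceable and $N\geq\max(n,3)$, then $N=n$ and $\pi_1(L)$ is virtually $\zz$.
\end{lem}

\begin{proof}
Take $H=\pi_1(L)$ and $E=\ff[H]$, so that $\mathsf E_1^j=H^j_c(\tL;\ff)$. The group $H$ is infinite because $\mu_L\neq0$. Hence $\mathsf E_1^0=0$, while $\mathsf E_1^n=\ff$. The spectral sequence converges to zero. For degree reasons, this forces $N=n$ and makes $d_1:\mathsf E_1^n\to\mathsf E_1^1$ an isomorphism. So $H^1_c(\tL;\ff)=\ff$. This means that $H$ has two ends, and hence is virtually $\zz$.
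\end{proof}

\begin{lem}
\label{lem:fg}
Assume that $H^j(\hL;E)=0$ for all $j\geq N$ and all $E$. Assume also that $C$ is homotopy equivalent over $\ff[H]$ to a finitely generated free complex. Then $H$ is finitely generated and $H^\ast(\hL;\ff)$ is finite-dimensional.
\end{lem}

\begin{proof}
The only differential in (\ref{eq:ss}) which can be non-zero is $d_1:H^{N-1}\to H^0$. Since $HF(\hL;\ff)$ and $H^0(\hL;\ff)$ are finite-dimensional, so is $H^\ast(\hL;\ff)$. Since $N\geq3$, we also get natural isomorphisms
$$HF^1(\hL;E)\cong H^1(\hL;E)\cong H^1(H;E).$$
By the second assumption, $HF(\hL;-)$ commutes with direct limits. Hence so does its direct summand $H^1(H;-)$.

Suppose that $H$ is not finitely generated. It is then the union of an increasing sequence of finitely generated subgroups $H_i$, each of infinite index. Let $E_i$ be the kernel of the augmentation $\ff[H/H_i]\to\ff$. Then $\varinjlim E_i=0$. The cocycles $h\mapsto hH_i-H_i$ define a compatible family of classes in $H^1(H;E_i)$. If one of them were zero, $\ff[H/H_i]$ would contain an invariant element of augmentation $1$, which is impossible as $H/H_i$ is infinite. So $\varinjlim H^1(H;E_i)\neq0$, a contradiction.
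\end{proof}

The link with (D) and (F) is given by the first $\ell^2$-Betti number $b_1^{(2)}$.

\begin{prop}[Gaboriau {\cite[Th\'eor\`eme 6.8]{Gab}}, L\"uck {\cite[Theorem 1.35, Lemma 7.22]{Luck}}]
\label{prop:l2}
Let $G$ be a finitely presented group.
\begin{description}
\item[a)] If $G$ is virtually $\zz$, or has an infinite finitely generated normal subgroup of infinite index, then $b_1^{(2)}(G)=0$.
\item[b)] Every presentation of $G$ with $p$ generators and $q$ relations has $p-q\leq1+b_1^{(2)}(G)$.
\item[c)] If $G=G_1\ast G_2$, then $b_1^{(2)}(G)\geq1-1/|G_1|-1/|G_2|$.
\end{description}
\end{prop}

\section{The Floer complex over a covering}
\label{sec:complex}

The aim of Sections~\ref{sec:prelim} to~\ref{sec:limit} is the following theorem, in which $N_L$ is not compared with $n$.

\begin{thm}
\label{thm:finite}
Let $L\subset\ctg M$ be monotone on the loops, with $N_L\geq3$ and $f_\star$ surjective. Let $\hM$ be a connected infinite covering of $M$ which is diffeomorphic to the interior of a compact manifold, and let $H=f_\star^{-1}(\pi_1(\hM))$. Then $C$ is homotopy equivalent over $\ff[H]$ to a finitely generated free complex.
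\end{thm}

\subsection{Preliminary results}
\label{sec:prelim}

Choose the Hamiltonian image $L'$ generically, so that it is transverse to $L$ and the maps $\pr|_L$ and $\pr|_{L'}$ are transverse to each other. Let $\hL$ and $\hL'$ be the preimages of $L$ and $L'$ in $\ctg\hM$. As $f_\star$ is surjective, $\hL$ is connected with fundamental group $H$.

For a function $g$ on $\hM$, let $L_g=\hL'+dg$. For $x\in\ctg\hM$, we write $g(x)$ for $g(\pr x)$. We call $g$ \emph{admissible} if it is constant outside a compact set and $L_g$ is transverse to $\hL$.

The points of $\hL\cap L_g$ are the zeros of the section $p-p'-dg$ over the manifold $\hL\times_{\hM}\hL'$. By Sard's theorem, any function which is constant outside a compact set can therefore be made admissible by a $C^\infty$-small perturbation, supported in any given neighbourhood of the support of $dg$.

A \emph{homotopy} from $g_-$ to $g_+$ is a smooth family $(g_s)_{s\in\rr}$ of functions, each constant outside a fixed compact set, with $g_s=g_\pm$ for $\pm s$ large. Its \emph{cost} is
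$$\|g_s\|_+=\int_\rr\max_{\hM}\partial_sg_s\;ds.$$
A \emph{strip} for this homotopy is a map $u:\rr\times[0,1]\to\ctg\hM$ with
$$\partial_su+J_{s,t}(u)\,\partial_tu=0,\qquad u(s,0)\in\hL,\qquad u(s,1)\in L_{g_s},$$
which goes from a point $x\in\hL\cap L_{g_-}$ at $-\infty$ to a point $y\in\hL\cap L_{g_+}$ at $+\infty$. Its energy is $\cE(u)=\int u^\ast\omega$.

Fix a compatible almost complex structure on $\ctg M$ which is invariant under the Liouville flow at infinity. Its metric, lifted to $\ctg\hM$, is complete with bounded geometry, and $\pr$ is Lipschitz. We only use compatible structures $J_{s,t}$ whose metrics are within a fixed factor of this one.

\subsection{The energy estimate}

\begin{lem}
\label{lem:energy}
There is a constant $c>0$, independent of the homotopy and of $J_{s,t}$, such that every strip of index at most $2$ from $x$ to $y$ satisfies
$$0\leq\cE(u)\leq g_-(x)-g_+(y)+c+\|g_s\|_+ .$$
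\end{lem}

\begin{proof}
Put $\gamma(s)=u(s,0)$. Write $u(s,1)=\gamma'(s)+dg_s$, where $\gamma'$ is a path in $\hL'$, and let $q(s)=\pr\gamma'(s)$. By Stokes' formula,
\begin{equation}
\label{eq:stokes}
\cE(u)=\int_\gamma\lambda-\int_{\gamma'}\lambda+g_-(x)-g_+(y)+\int_\rr(\partial_sg_s)(q(s))\,ds .
\end{equation}
The forms $\lambda-\kappa\,d\theta$ are exact on the closed manifolds $L$ and $L'$, so they have bounded primitives on $\hL$ and $\hL'$. Hence $\int_\gamma\lambda-\int_{\gamma'}\lambda$ differs by a uniformly bounded amount from $\kappa\Delta$, where $\Delta=\int_\gamma d\theta-\int_{\gamma'}d\theta$. It remains to bound $\Delta$ from above.

Consider a Lagrangian plane spanned by the columns of $X-iP$. The translation by $\tau\,dg$ sends it to the plane spanned by $X-i(P+\tau SX)$, where $S$ is the Hessian of $g$. The determinant of this matrix is a polynomial in $\tau$ of degree at most $n$ with no real root. Its argument therefore varies by at most $n\pi$ for $\tau\in[0,1]$. So the translation by $dg$ changes the phase by a continuous real function bounded by $n$, whatever $g$ is.

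It follows that the variation of the phase of $L_{g_s}$ along $u(\cdot,1)$ is within $2n$ of $\int_{\gamma'}d\theta$. By (\ref{eq:I}), the index of $u$ is within $3n$ of $\Delta$. Hence $\Delta\leq3n+2$.
\end{proof}

\subsection{Compactness and continuation maps}

\begin{lem}
\label{lem:confine}
For every compact set $A\subset\hM$ and every $\cE_0>0$, there is a compact neighbourhood $A'$ of $A$ with the following property. If $dg_s=0$ on $A'\setminus A$ for all $s$, then every strip of energy at most $\cE_0$ which starts above $A$ stays above the interior of $A'$. For a given homotopy, these strips lie in a compact subset of $\ctg\hM$.
\end{lem}

\begin{proof}
The submanifolds $L$ and $L'$ are compact and transverse. So there is a small $r>0$ such that every path of diameter at least $1$ in $\ctg\hM$ contains the centre of a ball of radius $r$ which meets at most one of $\hL$ and $\hL'$.

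Suppose that such a ball lies above a region where all the $dg_s$ vanish. By the monotonicity lemma \cite[Propositions 4.3.1 and 4.7.2]{Sik}, a strip which passes through its centre has energy at least $e$ in it, for a uniform $e>0$. That lemma applies to domain-dependent $J$. Indeed its proof uses only the local isoperimetric inequality and the pointwise bound of the area element by a constant times $u^\ast\omega$.

Let $A'$ be the closed $T$-neighbourhood of $A$. If $T$ is large, a strip which goes from $A$ to $\partial A'$ passes through the centres of more than $\cE_0/e$ disjoint balls of this kind above $A'\setminus A$. This is impossible. The boundaries of the strips now lie in a compact set, and the interior monotonicity lemma confines the strips in the direction of the fibers.
\end{proof}

For admissible $g$, let $C(g)$ be spanned by the points of $\tL$ above $\hL\cap L_g$. It is a free $\ff[H]$-module. By Lemmas~\ref{lem:energy} and~\ref{lem:confine}, the strips of index at most $2$ which start at a given point have bounded energy and lie in a compact set. In particular they end at only finitely many points. There are no sphere bubbles, and a disk bubble has Maslov index at least $3$.

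The constructions of \cite{Oh93} and \cite[Section 2]{Dam12} therefore apply as in the compact case. For generic almost complex structures, they give a differential on $C(g)$ and a continuation map $C(g_-)\to C(g_+)$ for each homotopy. Up to chain homotopy, these maps do not depend on the choices and are compatible with composition. The chain homotopies count strips of index $-1$ in one-parameter families of homotopies. All these maps are $\ff[H]$-linear.

For $g=0$ we use a regular family $(J_t)$ lifted from $\ctg M$. Then $C(0)$ is the complex $C$, regarded as an $\ff[H]$-module.

\subsection{Steep functions}

Choose $b$ such that $|p|\leq b$ on $L\cup L'$. We call $g$ \emph{steep} if $g=10c$ outside a compact set and $|dg|>2b$ wherever $c\leq g\leq9c$. For such a function, no point $x$ of $\hL\cap L_g$ has $g(x)\in[c,9c]$.

If $g$ is steep and admissible, let $D(g)\subset C(g)$ be spanned by the generators $x$ with $g(x)<c$. These lie above a compact subset of $\hM$, so $D(g)$ is a finitely generated free $\ff[H]$-module.

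\begin{lem}
\label{lem:steep}
The module $D(g)$ is a subcomplex of $C(g)$. A homotopy of cost at most $7c$ between steep admissible functions induces a chain map $D(g_-)\to D(g_+)$. Up to chain homotopy, this map does not depend on the choice of such a homotopy, and it is compatible with concatenations of total cost at most $7c$.
\end{lem}

\begin{proof}
Consider a strip of index at most $2$ from $x$ to $y$, with $g_-(x)<c$, for a homotopy of cost at most $7c$. By Lemma~\ref{lem:energy}, $g_+(y)<9c$, and hence $g_+(y)<c$. This applies to the differential and to the continuation maps. It also applies to the chain homotopies, because the cost is convex, and additive under concatenation.
\end{proof}

Let $\chi:\rr\to[0,10c]$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $10c$ on $[1,\infty)$, with $\chi'>0$ on $(0,1)$. Since $\hM$ is the interior of a compact manifold, it has a proper function $\rho:\hM\to[0,\infty)$ with no critical point in $\{\rho\geq1\}$. After composing $\rho$ with a rapidly increasing function, we may assume that $|d\rho|$ exceeds any prescribed constant on this set. We may thus assume that $\chi(\rho-r)$ is steep for every $r\geq1$.

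Choose $\delta>0$ with $\delta\max\chi'\leq c$, and put $U_j=\{\rho<j\delta\}$. For each $j\geq0$, choose a steep admissible function $g_j$ with
$$|g_j-\chi(\rho-1-j\delta)|\leq c/2,\qquad g_j=0\text{ on }U_j .$$
Write $D_j=D(g_j)$. We use the homotopies $(1-\beta(s))g_-+\beta(s)g_+$, where $\beta$ is a fixed non-decreasing cut-off function. Their cost is $\max(g_+-g_-)$. This is at most $c$ from $g_i$ to $g_j$ when $i\leq j$, and at most $2c$ from $g_{j+1}$ to $g_j$.

By Lemma~\ref{lem:steep}, the maps $D_j\to D_{j+1}$ and $D_{j+1}\to D_j$ are homotopy inverse. By induction on $j$, the direct continuation map
$$\Psi_j:D_0\longrightarrow D_j$$
is a homotopy equivalence. Let $\iota_j:D_j\to C$ be the restriction of the continuation map $C(g_j)\to C(0)$. Then $\iota_j\Psi_j$ is homotopic to $\iota_0$.

\subsection{Proof of Theorem~\ref{thm:finite}}
\label{sec:limit}

We show that $\iota_0$ is a homotopy equivalence. Fix regular data for $C(g_0)$ and $\iota_0$. For $j\geq1$, we impose the following conditions above $\overline U_j$:
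\begin{itemize}
\item the almost complex structures defining $C(g_j)$ and $\iota_j$ agree with the family $(J_t)$ defining $C$;
\item those defining $\Psi_j$ agree with those defining $\iota_0$.
\end{itemize}
These conditions are compatible with regularity. A strip which stays above $\overline U_j$ solves one of the problems already fixed, so it is regular. The other strips are made regular by a generic perturbation above the complement of $\overline U_j$, as in \cite{FHS}.

\begin{lem}
\label{lem:local}
Let $x$ be a generator of $C$ and $w$ a generator of $D_0$. For all large $j$:
\begin{description}
\item[(i)] $x$ is a generator of $D_j$, and has the same differential in $D_j$ as in $C$;
\item[(ii)] $\iota_jx=x$;
\item[(iii)] $\Psi_jw=\iota_0w$.
\end{description}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:energy}, the energies of all the strips involved are bounded by some $\cE_0$ independent of $j$. Let $A$ be a compact set containing the projections of $x$ and $w$ and the support of $dg_0$. Let $A'$ be given by Lemma~\ref{lem:confine}, and take $j$ so large that $A'\subset U_j$. All the strips starting at $x$ or $w$ then stay above $U_j$.

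Above $U_j$, the two problems compared in (i) have the same equation and the same boundary conditions. So do the two problems compared in (iii). In (ii), the strips are solutions of index zero of the regular $s$-independent problem, so they are constant.
\end{proof}

Let $E$ be any right $\ff[H]$-module. We claim that $\iota_0$ induces an isomorphism from the homology of $E\otimes D_0$ to that of $E\otimes C$. Each element of these tensor products involves finitely many generators, so Lemma~\ref{lem:local} applies to it.

Let $z$ be a cycle of $E\otimes C$. For large $j$, it is a cycle of $E\otimes D_j$ and $\iota_jz=z$. It is homologous in $E\otimes D_j$ to $\Psi_jw$ for some cycle $w$ of $E\otimes D_0$. Hence $[z]=[\iota_j\Psi_jw]=[\iota_0w]$, which proves surjectivity.

Let $w$ be a cycle of $E\otimes D_0$ with $\iota_0w=\partial y$. For large $j$, we have $\Psi_jw=\partial y$ in $E\otimes D_j$. Since $\Psi_j$ is a homotopy equivalence, $w$ is a boundary. This proves the claim.

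Let $P$ be the mapping cone of $\iota_0$, and let $Z$ be its module of cycles. The module $P$ is free, and $E\otimes P$ is acyclic for every $E$. Taking $E=\ff[H]$ gives an exact sequence
$$0\longrightarrow Z\longrightarrow P\stackrel{\partial}{\longrightarrow}Z\longrightarrow0 .$$
Thus $\cdots\to P\to P\to Z$ is a free resolution. So $\mathrm{Tor}_1(E,Z)$ is the homology of $E\otimes P$, which is zero, and $Z$ is flat. Benson and Goodearl \cite{BG} proved that, over any ring, a flat module $Z$ in an exact sequence $0\to Z\to P\to Z\to0$ with $P$ projective is itself projective. So the sequence splits, $P$ is contractible, and $\iota_0$ is a homotopy equivalence. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:asph}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{LS,Gad}, lift $L$ to $\ctg M_1$, where $M_1$ is the covering of $M$ with fundamental group $f_\star\pi_1(L)$.

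Suppose first that the index is infinite, so that $M_1$ is open. Choose a compact connected domain $W\subset M_1$ whose interior contains the projections of $L$ and of a disk of Maslov index $N_L$. Let $M_2$ be the double of $W$, and regard $L$ as a submanifold of $\ctg M_2$. Since $M_2$ retracts onto $W$, the kernel of $\pi_1(L)\to\pi_1(M_2)$ is contained in $K$. So $L$ is monotone in $\ctg M_2$, with the same Maslov number. There is a function $g$ on $M_2$ with no critical point in $W$, and a large multiple of $dg$ displaces $L$. Lemma~\ref{lem:disp} gives (a).

Suppose now that the index is finite. Replace $M$ by $M_1$, and $\hM$ by its finite covering with fundamental group $\pi_1(M_1)\cap\pi_1(\hM)$. This preserves the assumptions and the group $H$, and makes $f_\star$ surjective. The class $[\lambda|_L]-\kappa\mu_L$ vanishes on $K$, so it equals $f^\ast[\alpha]$ for a closed one-form $\alpha$ on $M$. After a translation by $-\alpha$, the submanifold $L$ is monotone on the loops.

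Guilbault \cite[Theorem 1.1]{Gui} proved that if an open manifold of dimension at least $5$ is homotopy equivalent to a finite complex, then its product with $\rr$ is the interior of a compact manifold. His proof verifies the hypotheses of Siebenmann's end theorem, so the result holds in the smooth category (see \cite[Section 5]{Bel}). Hence $\hM\times\rr^6$ is the interior of a compact manifold.

Apply Theorem~\ref{thm:finite} to the product of $L$ with the zero section,
$$L\times T^6\subset\ctg(M\times T^6),$$
and to the covering $\hM\times\rr^6$. This Lagrangian submanifold has Maslov number $N_L$, and its induced covering is $\hL\times\rr^6$, with fundamental group $H$. Now $\hL$ is a connected open $n$-manifold. So the cohomology of $\hL\times\rr^6$ with any local coefficients vanishes in degrees $\geq n$, and in particular in degrees $\geq N_L$.

By Lemma~\ref{lem:fg}, $H$ is finitely generated and $H^\ast(\hL;\ff)$ is finite-dimensional. The group $H$ is infinite because it contains $K$ and $\mu_L(K)\neq0$. It has infinite index because $\Gamma$ is infinite. This proves (b).

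In both cases, Proposition~\ref{prop:l2} gives $b_1^{(2)}(\pi_1(L))=0$ and (D). It also gives (F), unless $\pi_1(L)\cong\zz/2\ast\zz/2$. This group is excluded because $\mu_L$ is a non-zero homomorphism to $\zz$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asph}]
Assume that $N_L\geq n$, and apply Theorem~\ref{thm:main} with $\hM$ the universal cover. We must exclude (b). In that case $H=K$ surjects onto $\zz$. So the largest $m$ with $H^m(\hL;\ff)\neq0$ is at least $1$.

A finite index subgroup $\Gamma'$ of $f_\star\pi_1(L)$ acts trivially on the finite set $H^\ast(\hL;\ff)$. It is the fundamental group of a closed aspherical $n$-manifold. In the spectral sequence of the covering $\hL\to\hL/\Gamma'$, the term $H^n(\Gamma';\ff)\otimes H^m(\hL;\ff)$ is non-zero, and it survives because it is in the upper right corner. So the $n$-manifold $\hL/\Gamma'$ has non-zero cohomology in degree $n+m>n$, which is absurd.
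\end{proof}

\section{Sharpness of the assumptions}
\label{sec:examples}

\subsection{Smoothing double and triple points}

We work in $\ctg\rr^n=\cc^n$ with $n\geq3$, and put $\lambda_0=\frac12(p\,dq-q\,dp)$.

\begin{defn}
Let $\ell_i$ be the graphs of $dQ_i$, where the $Q_i$ are quadratic forms with non-degenerate differences. A smoothing of $\bigcup\ell_i$ is a connected, simply connected, properly embedded Lagrangian submanifold which agrees with $\bigcup\ell_i$ outside a compact set, and on which $\lambda_0$ has a compactly supported primitive.

It has shift $m$ from $\ell_i$ to $\ell_k$ if the grading which is standard on the end $\ell_i$ is the standard grading plus $m$ on the end $\ell_k$.
\end{defn}

By rescaling, the compact set can be made arbitrarily small. Part (a) of the next lemma is Polterovich's surgery \cite{PolSur}, graded as in \cite{Sei}. Parts (b) and (c) follow it by a surgery along a clean intersection; see \cite{MW} for this operation in general.

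\begin{lem}
\label{lem:smooth}
For three such forms, put
$$j=\ind(Q_0-Q_1)+\ind(Q_1-Q_2)+\ind(Q_2-Q_0)-n .$$
\begin{description}
\item[(a)] $\ell_0\cup\ell_1$ has a smoothing with shift $\ind(Q_0-Q_1)-1$ from $\ell_0$ to $\ell_1$. If $j=0$, it can be chosen disjoint from $\ell_2$.
\item[(b)] If $2\leq j\leq n-2$, then $\ell_0\cup\ell_1\cup\ell_2$ has a smoothing with shift $\ind(Q_0-Q_i)-1$ from $\ell_0$ to $\ell_i$, for $i=1,2$.
\item[(c)] If $2\leq j\leq n-2$, it also has a smoothing with shift $\ind(Q_i-Q_0)-1$ from $\ell_i$ to $\ell_0$, for $i=1,2$.
\end{description}
\end{lem}

\begin{proof}
By (\ref{eq:I}), the shifts in (a) and (b) say that the smoothing has a grading for which $I(\ell_0,\ell_i)=1$. This condition is invariant under linear symplectic maps. We may therefore assume that
$$\ell_0=\rr^n,\qquad\ell_1=i\rr^n,\qquad\ell_2=e^{i\pi/4}\rr^{j'}\times e^{3i\pi/4}\rr^{n-j'} .$$
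The sum $I(\ell_0,\ell_1)+I(\ell_1,\ell_2)+I(\ell_2,\ell_0)$ does not depend on the gradings, and it equals $2j'+(n-j')$. Hence $j'=j$. We postpone the condition on the primitive to the end of the proof.

(a) Let $\gamma$ be a smooth convex curve in the closed first quadrant of $\cc$, avoiding $0$ and symmetric about the diagonal, which comes in along the real axis and leaves along the imaginary axis. Let $w_0$ be its point on the diagonal. Put
$$\Sigma=\{\gamma(t)x\mid t\in\rr,\ x\in S^{n-1}\}.$$
It has the grading $\frac1\pi\big(\arg\dot\gamma-\pi+(n-1)\arg\gamma\big)$. This equals $0$ on the end $\ell_0$, equals $(n-2)/4$ where $\gamma=w_0$, and equals $n/2-1$ on the end $\ell_1$. So $I(\ell_0,\ell_1)=1$. Moreover
$$\Sigma\cap\ell_2=w_0S^{j-1}\times\{0\},$$
which is empty if $j=0$.

(b) Give $\ell_2$ the grading $(3n-2j)/4-1$, so that $I(\ell_0,\ell_2)=1$. A Lagrangian submanifold $\Lambda$ of a small ball around $(w_0,0)$ in $\cc\times\cc^{n-j}$ determines by rotation the embedded Lagrangian submanifold
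$$\{(wx,z)\mid(w,z)\in\Lambda,\ x\in S^{j-1}\}\subset\cc^j\times\cc^{n-j}.$$
Rotation adds $\frac{j-1}\pi\arg w$ to the phase. Near their intersection, $\Sigma$ and $\ell_2$ are the rotations of two submanifolds $\Lambda$ and $\Lambda'$. These meet only at $(w_0,0)$, with tangent planes $e^{3i\pi/4}\rr\times e^{i\pi/4}\rr^{n-j}$ and $e^{i\pi/4}\rr\times e^{3i\pi/4}\rr^{n-j}$. For the induced gradings,
$$I(\Lambda,\Lambda')=\frac{n-2}4-\Big(\frac{3n-2j}4-1\Big)+\frac{n-j+1}2=1 .$$
So the gradings extend over a small handle as in (a) joining $\Lambda$ to $\Lambda'$. Rotating this handle, we obtain a graded embedded Lagrangian submanifold with the required ends.

Topologically, we have removed from $\Sigma$ and from $\ell_2$ a neighbourhood of a sphere of codimension $n-j+1\geq3$. We have then glued the two simply connected complements along the connected manifold $S^{j-1}\times S^{n-j}$. The result is simply connected.

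(c) Apply (b) to the forms $-Q_i$, for which $j$ becomes $n-j$. Then apply the reflection $p\mapsto-p$, which changes the sign of the phase.

Finally, a primitive of $\lambda_0$ is equal to a constant $c_i$ on the end $\ell_i$. After rescaling by $\epsilon$, this constant becomes $\epsilon^2c_i$. Identify $\cc^n$ linearly with $\ctg\ell_i$. On the annulus $1\leq|x|\leq2$, replace $\ell_i$ by the graph of $-\epsilon^2c_i\,d\beta$, where $\beta$ is a cut-off function going from $0$ to $1$. For small $\epsilon$ this creates no intersections, and the primitive now vanishes at infinity.
\end{proof}

We use the lemma as follows. Suppose that the graphs of some forms $d\varphi_i$ meet above a common critical point $x$ of the $\varphi_i$, and that $x$ is non-degenerate for their differences. Near $x$, replace each $\varphi_i$ by its Taylor polynomial $\varphi_i(x)+Q_i$. In a small enough neighbourhood, this creates no new critical point of the differences. Then insert a small smoothing.

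Since $\lambda=\lambda_0+\frac12d(p\cdot q)$, the form $\lambda$ has a primitive on the smoothing which equals $\varphi_i-\varphi_i(x)$ on the $i$-th end. This gives a rule for the periods of a loop made of paths in the graphs and of passages through smoothings:
\begin{description}
\item[(R)] a passage from the $i$-th graph to the $k$-th graph above $x$ contributes $\varphi_i(x)-\varphi_k(x)$ to the integral of $\lambda$, and contributes the shift from $\ell_i$ to $\ell_k$ to the Maslov index.
\end{description}

\subsection{Proof of Theorem~\ref{thm:low}}

Let $\psi:\rr^n\to\rr$ be obtained from the coordinate $q_1$ by creating, in a compact set, a standard cancelling pair of critical points of indices $N-1$ and $N$. We may assume that $0$ lies strictly between the two critical values. The set $\{\psi\geq0\}$ is a half-space with a trivial handle of index $n-N$. It contains a single critical point $x$, of index $N$. Its double
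$$Z=\{(q,t)\mid t^2=\psi(q)\}\cong\rr^n\,\#\,(S^N\times S^{n-N})$$
is connected, and $\pi_1(Z)$ is trivial or infinite cyclic.

The map $(q,t)\mapsto(q,t\,d\psi)$ is a Lagrangian immersion of $Z$, on which $\lambda=d(\frac23t^3)$. For $t\neq0$, its image consists of the graphs of $d\varphi_\pm$, where $\varphi_\pm=\pm\frac23\psi^{3/2}$. Its only double point lies above $x$. Near $t=0$, with $\psi$ as a coordinate, it is the product of the curve $z=t^2-it$ with a zero section. So $Z$ has a grading which is standard for $t<0$ and standard plus $1$ for $t>0$.

Smooth the double point by Lemma~\ref{lem:smooth}(a), with shift $N-1$ from the graph of $d\varphi_+$ to that of $d\varphi_-$. We get an embedded Lagrangian submanifold $Z'$ with $\pi_1(Z')=\pi_1(Z)\ast\zz$. The Liouville and Maslov classes vanish on $\pi_1(Z)$. The new generator goes from the sheet $t<0$ to the sheet $t>0$ inside $Z$, and returns through the smoothing. Its Maslov index is $1+(N-1)=N$, and the integral of $\lambda$ on it is $\varphi_+(x)-\varphi_-(x)>0$.

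Outside a compact set, $Z'$ is $\{q_1=p_1^2,\ p_2=\dots=p_n=0\}$. The symplectomorphism which replaces $q_1$ by $q_1-p_1^2$ sends this set to a linear plane. After rescaling, we can therefore insert $k$ identical copies of $Z'$ into the zero section of $\ctg M$, in disjoint Darboux balls.

The resulting $L$ has $\pi_1(L)=\pi_1(M)\ast F_r$ with $r\geq k$, and $f_\star$ is surjective. Both classes vanish on the factor $\pi_1(M)$. The loops in a copy of $Z'$ bound disks in its Darboux ball, so their periods are those of the rescaled model. Hence $L$ is monotone on the loops and $N_L=N$. \hfill\qedsymbol

\begin{rem}
Monotonicity cannot be removed from Theorem~\ref{thm:main} either. Take $N=n-2$ above, and exchange the roles of the two sheets in Lemma~\ref{lem:smooth}(a). The new generator then has Maslov index $1-(n-N-1)=0$. Inserting this model into any Lagrangian submanifold adds a non-trivial free factor to its fundamental group and leaves its Maslov number unchanged.
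\end{rem}

\subsection{Proof of Theorem~\ref{thm:high}}

The three graphs are provided by the following lemma, which is proved in the appendix.

\begin{lem}
\label{lem:pentagon}
Let $a\geq2$. There are a closed simply connected manifold $X$ of dimension $2a$ and functions $g_1,g_2$ on $X$ such that $g_1$, $g_2$ and $g_1-g_2$ are Morse functions with the same six critical points. The values and indices at these points are:
$$
\begin{array}{c|cccccc}
(g_1,g_2)&(3,3)&(0,2)&(-1,0)&(0,-1)&(2,0)&(0,0)\\ \hline
\ind g_1&2a&a&0&a&a&a\\
\ind g_2&2a&a&a&0&a&a\\
\ind(g_1-g_2)&a&0&a&a&2a&a
\end{array}
$$
Moreover, there is a point where $g_1=g_2=0$ and $dg_1$, $dg_2$ are independent.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:high}(i)]
Take $M=X$, $\varphi_0=0$, $\varphi_1=-g_1$ and $\varphi_2=-g_2$. Let $X_i\subset\ctg X$ be the graph of $d\varphi_i$. These graphs meet only in six triple points, which we label by the value of $(g_1,g_2)$. We remove them as follows.
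\begin{itemize}
\item At $(3,3)$, the triple $(\varphi_0,\varphi_1,\varphi_2)$ has $j=2a+a+0-2a=a$. We use Lemma~\ref{lem:smooth}(b). By (R), a passage from $X_0$ to $X_1$ or $X_2$ contributes $3$ to the integral of $\lambda$ and $2a-1$ to the Maslov index.
\item At $(0,0)$, we have $j=3a-2a=a$, and we use Lemma~\ref{lem:smooth}(c). A passage from $X_1$ or $X_2$ to $X_0$ contributes $0$ and $a-1$.
\item At $(0,2)$ and at $(0,-1)$, the ordered triple $(\varphi_1,\varphi_0,\varphi_2)$ has
$$j=\ind(-g_1)+\ind g_2+\ind(g_1-g_2)-2a=0 .$$
Lemma~\ref{lem:smooth}(a) joins $X_1$ to $X_0$ by a handle disjoint from $X_2$. Since $g_1=0$ at these points, a passage from $X_1$ to $X_0$ contributes $0$ and $a-1$.
\item At $(2,0)$ and at $(-1,0)$, the same holds with the indices $1$ and $2$ exchanged.
\end{itemize}

The result is a closed connected embedded Lagrangian submanifold $L_X$. It consists of three simply connected pieces, joined by four simply connected pieces with two ends and by two with three ends. Hence $\pi_1(L_X)$ is free of rank $4+2\cdot2-2=6$.

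Consider a loop in $L_X$. Let $m$ be the algebraic number of its passages from $X_0$ to $X_1\cup X_2$ at $(3,3)$. As the loop is closed, $m$ is also the algebraic number of its passages from $X_1\cup X_2$ to $X_0$ at the other five points. Passages between $X_1$ and $X_2$ contribute nothing. So the loop has
\begin{equation}
\label{eq:periods}
\int\lambda=3m,\qquad\mu=(2a-1)m+(a-1)m=(3a-2)m .
\end{equation}
The value $m=1$ occurs, and $X$ is simply connected. Hence $L_X$ is monotone on the loops with Maslov number $3a-2$.
\end{proof}

For the second part, we need to create further triple points like the one at $(0,0)$.

\begin{lem}
\label{lem:plug}
On $V=\rr^{2a}\,\#\,(S^a\times S^a)$ there are functions $g_1,g_2$, equal to the coordinates $x_1,x_2$ outside a compact set, such that $g_1$, $g_2$ and $g_1-g_2$ have the same two critical points. For each of the three functions, both points are non-degenerate, of index $a$ and of value $0$.
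\end{lem}

\begin{proof}
Let $\sigma(r)$ increase from $0$ for small $r$ to $\pi/2$ for large $r$, with $r\sigma'(r)\leq1/2$. On $\rr^{2a}$, put
$$g_1=x_1,\qquad g_2=-x_1\cos\sigma(|x|)+x_2\sin\sigma(|x|).$$
Then $dg_2$ is within $1/2$ of $-\cos\sigma\,dx_1+\sin\sigma\,dx_2$, so it is never equal to $0$ or to $dx_1$. Near the origin, $(g_1,g_2)=(x_1,-x_1)$.

Let $h$ be the sum of the two height functions on $S^a\times S^a$. Its critical values are $-2,0,0,2$. Remove from $h^{-1}[-1,1]$ a tube of gradient lines around one which joins the two boundary spheres. What remains has disks as top and bottom, and $[-1,1]\times S^{2a-2}$ as side. After rescaling $h$, it can replace a small box $[-\epsilon,\epsilon]\times D^{2a-1}$ around the origin, with $h$ extending $x_1$. On this piece, put $(g_1,g_2)=(h,-h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(ii)]
Let $B$ be a closed $4$-manifold with $\pi_1(B)=G$, and pull back $g_1,g_2$ to $X\times B$. By the last assertion of Lemma~\ref{lem:pentagon}, they are the first two coordinates of a small chart centred at a point where both vanish. In this chart, choose $k$ disjoint round $4$-spheres contained in $\{g_1=g_2=0\}$. They have disjoint neighbourhoods $S^4\times D^{2a}$ on which $g_1,g_2$ are the first two coordinates of $D^{2a}$.

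Replace each factor $D^{2a}$ by a rescaled copy of the model of Lemma~\ref{lem:plug}. This gives a closed manifold $M$ of dimension $2a+4$, with functions $g_1,g_2$. The removed pieces, the inserted pieces and their boundaries are simply connected, so $\pi_1(M)=G$.

The graphs of $0$, $-dg_1$ and $-dg_2$ now meet along six copies of $B$ and $2k$ copies of $S^4$. Near each of these, they are the product of a zero section with a triple point in $\ctg\rr^{2a}$. Along the copies of $B$, insert the products of the zero section with the smoothings used in part (i). Along the spheres we have $j=a$, and we insert the product of the zero section with the smoothing of Lemma~\ref{lem:smooth}(c). Call the result $L$.

The new passages contribute exactly as those at $(0,0)$, so (\ref{eq:periods}) holds for every loop of $L$. A loop with $m=1$ can be found in $L_X\times\{b\}$, for $b\in B$ away from the chart, and it is contractible in $\ctg M$. So $L$ is monotone on the loops and $N_L=3a-2$.

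Finally, $L$ is obtained from $L_X\times B$ by doing the following $k$ times: remove three copies of $S^4\times D^{2a}$ and glue in $S^4\times R$. Here $R$ consists of three simply connected pieces joined by two simply connected pieces with three ends, so $\pi_1(R)=F_2$. The gluing is along three simply connected boundary components, so it adds a free factor $F_2\ast F_2$. Hence $\pi_1(L)=(G\times F_6)\ast F_{4k}$.
\end{proof}

\section*{Appendix: Proof of Lemma~\ref{lem:pentagon}}

The map $(g_1,g_2)$ imitates an almost toric fibration over a pentagon with one node, in the sense of Symington \cite{Sym}, although $X$ is not required to be symplectic.

Let $P\subset\rr^2$ be the convex pentagon with vertices $(3,3)$, $(0,2)$, $(-1,0)$, $(0,-1)$, $(2,0)$. It contains the origin in its interior. None of the functions $x_1$, $x_2$, $x_1-x_2$ is constant on an edge. Let $\eta$ be the product of five affine functions defining the edges, each positive inside $P$. Near each vertex, $\eta=st$ for coordinates $(s,t)$ which identify $P$ with the quadrant $s,t\geq0$.

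Choose three disjoint smooth arcs in $P$ which meet $\partial P$ only at their ends and are equal to $\{s=t\}$ near the vertices:
\begin{itemize}
\item one from $(0,2)$ to $(-1,0)$;
\item one from $(2,0)$ to $(0,-1)$;
\item one from $(3,3)$ through the origin to $(-\frac12,-\frac12)$, where it is transverse to the edge.
\end{itemize}
Let $\xi$ be a function on $P$ whose zero set is the union of these arcs, with $d\xi\neq0$ there, and which equals $\pm(s-t)$ near each vertex. After exchanging $s$ and $t$ if necessary, the sign is $+$.

Let $\varepsilon\geq0$ be a smooth function which vanishes near the vertices and on the first two arcs. Choose it so that, along the third arc, $\eta-\varepsilon^2$ is positive strictly between $(3,3)$ and the origin, has a simple zero at the origin, and is negative afterwards. The common zeros of $\xi$ and $\eta-\varepsilon^2$ are then the five vertices and the origin. At the origin their differentials are independent, and $\varepsilon(0)>0$.

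For $u,v\in\rr^a$, put
$$Y=|u|^2|v|^2-2\varepsilon(x)\langle u,v\rangle+\varepsilon(x)^2\;\geq\;\big(|u|\,|v|-\varepsilon(x)\big)^2,$$
and define the compact set
$$X=\{(x,u,v)\in P\times\rr^a\times\rr^a\ \mid\ |u|^2-|v|^2=\xi(x),\ \ Y=\eta(x)\}.$$
Let $(g_1,g_2)$ be the projection to $x$. At a point of $X$, the equality $(u,v)=0$ can hold only if $x$ is a vertex or the origin. We examine four types of points.

\emph{1) $x$ is interior and $(u,v)\neq0$.} We claim that $|u|^2-|v|^2$ and $Y$ have independent differentials in $(u,v)$. Otherwise, for some $\tau\in\rr$,
$$|v|^2u-\varepsilon v=\tau u,\qquad|u|^2v-\varepsilon u=-\tau v .$$
Take the scalar products with $u$ and $v$ respectively, and subtract. This gives $\tau(|u|^2+|v|^2)=0$, so $\tau=0$. The squared norms of the two left-hand sides are $|v|^2Y$ and $|u|^2Y$. Hence $Y=0$, which contradicts $\eta(x)>0$. So $X$ is smooth here, and $(g_1,g_2)$ is a submersion. The points with $x=0$, $u=v$ and $|u|^2=2\varepsilon(0)$ are of this type, which gives the last assertion of the lemma.

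\emph{2) $x$ lies on an open edge.} Extend $\xi$ and $\varepsilon$ slightly beyond $P$. As $Y\geq0$, this adds no solutions near $x$. The function $Y$ attains its minimum $0$ at our point, so $dY=0$. The linearized equations are therefore $d(|u|^2-|v|^2)=d\xi$ and $d\eta=0$. They are independent because $(u,v)\neq0$. So $X$ is smooth and without boundary here, and the image of $d(g_1,g_2)$ is the direction of the edge. None of the three functions has a critical point of this type.

\emph{3) $x$ is a vertex.} Near $x$ the equations read $|u|^2=s$ and $|v|^2=t$, so $(u,v)$ are coordinates on $X$. Each of the three functions has a non-degenerate critical point at $(u,v)=0$. Its index is $a$ times the number of adjacent edges along which the function decreases from $x$. This gives the first five columns of the table.

\emph{4) $x=0$ and $(u,v)=0$.} Write the equations as
$$\big(\xi,\ \eta-\varepsilon^2\big)(x)=\big(|u|^2-|v|^2,\ |u|^2|v|^2-2\varepsilon(x)\langle u,v\rangle\big).$$
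By the implicit function theorem, $(u,v)$ are coordinates on $X$. Up to terms of higher order, $x$ is an invertible linear function of $(|u|^2-|v|^2,\langle u,v\rangle)$. Every non-zero linear combination of these two quadratic forms is non-degenerate of index $a$. This gives the last column.

Thus $X$ is a closed manifold of dimension $2a$. The Morse function $g_1$ has one critical point of index $0$ and none of index $1$, so $X$ is connected and simply connected. \hfill\qedsymbol

\end{document}
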